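\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[Theorem]{Question}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathsf{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Dominance of Lie polynomials]{A short proof of the dominance theorem\\ for Lie polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandman, Gordeev, Kunyavski\u\i\ and Plotkin proved that a Lie polynomial which is not an identity of $\Fsl(2,K)$ induces a dominant map on every Chevalley algebra over $K$, components of type $\mathsf C_r$ being excluded in characteristic $2$. We give an elementary proof, valid in all characteristics. It uses no division algebras, no adjoint quotient and no list of subsystems of maximal rank. The main step rests on unique factorization of polynomials and on the fact that the characters of $\GL_n$ are the powers of the determinant.
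\end{abstract}

\maketitle

\section{Introduction}

Let $P(X_1,\dots,X_d)$ be a Lie polynomial over a field $K$, that is, an element of the free Lie algebra on $X_1,\dots,X_d$. Substituting elements of a Lie algebra $\Fg$ for the variables, one gets a map $P\colon\Fg^d\to\Fg$.

\begin{question}\label{q}
When is a generic element of $\Fg$ a value of $P$? In other words, when is this map dominant?
\end{question}

The model for an answer comes from groups: by a theorem of Borel \cite{Bo}, every nontrivial word is dominant on every connected semisimple algebraic group. For Chevalley algebras, Bandman, Gordeev, Kunyavski\u\i\ and Plotkin \cite{BGKP} showed that, apart from one family in characteristic $2$, it is enough for $P$ to take a nonzero value on $\Fsl(2,K)$. This is Theorem \ref{th:main} below, and our aim is to simplify its proof.

The proofs of these two theorems known to us follow one pattern. Type $\mathsf A$ is treated by induction on the rank, in the quotient by conjugation. The induction step requires a value of the word without the eigenvalue $1$, or a value of $P$ without the eigenvalue $0$. It is found in a division algebra, by an idea of Deligne and Sullivan \cite{DS}. The other types are then reduced to type $\mathsf A$ through subsystems of maximal rank. Larsen's proof for groups \cite{La} is essentially that of Borel. The variant sketched in \cite{KBKP} obtains the required value from Amitsur's theorem that the ring of generic matrices is a domain \cite{Am}. For Lie algebras, the construction of the quotient in \cite{BGKP} also calls on finite generation of invariants, the Jordan decomposition, and the description and separation of closed orbits.

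From \cite{Bo} and \cite{BGKP} we keep the passage from $\Fsl(n-1)$ to $\Fsl(n)$ and the idea of restricting to a subalgebra of full rank. The rest is replaced by three observations.

First, if $P$ is dominant on $\Fsl(n-1)$ but not on $\Fsl(n)$, a block matrix identity shows that its generic value has rank $n-1$. The kernel of this value is spanned by a polynomial vector with coprime entries. Such a vector is unique up to a constant, so it defines a character of $\GL_n$, and this character sends the scalar matrix $t$ to $t$. No such character exists. This argument replaces both the quotient and the division algebra. Comparing weights of scalars in this way is a familiar device in moduli theory, where it rules out universal families; see \cite{DN}, and \cite{RS} for the corresponding question on quivers.

Second, outside type $\mathsf A$ and characteristic $2$, the induction step is immediate if one splits off the copy of $\Fsl(2)$ attached to the highest root. This is the first step of Kostant's cascade of orthogonal roots \cite{Ko}.

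Third, in characteristic $2$ the hypothesis forces $P$ to begin in degree $1$ or $2$, so that only the commutator has to be considered. For the commutator much more is known \cite{Br}, but what we need takes one line.

Section \ref{sec:prel} contains four standard facts, with proofs. The theorem is proved in Section \ref{sec:dom}, and Section \ref{sec:rem} comments on the method.

\section{Preliminaries}\label{sec:prel}

All topological terms refer to the Zariski topology. Root systems are reduced. For their basic properties and for Chevalley bases we refer to \cite{Hu}.

\subsection{Dominant maps}

A polynomial map between finite-dimensional vector spaces is {\it dominant} if its coordinates are algebraically independent. This property is unaffected by extension of the ground field, and a nonzero value of $P$ on $\Fsl(2,K)$ survives any such extension. So from now on {\it $K$ is algebraically closed}, and dominance means that the image is dense.

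\medskip

{\bf a.} {\it Let $F=F_q+F_{q+1}+\cdots$ be a polynomial map, where $q\ge1$ and $F_i$ is homogeneous of degree $i$. If $F_q$ is dominant, then so is $F$. In particular, a polynomial map whose differential is surjective at some point is dominant.}

\begin{proof}
Let $f\ne0$ be a polynomial on the target, and let $f_m$ be its lowest nonzero homogeneous component. The component of degree $mq$ of $f\circ F$ is $f_m\circ F_q\ne0$. For the last assertion, move the point and its image to the origins and take $q=1$.
\end{proof}

Given a Lie polynomial $P$ and a finite-dimensional Lie algebra $L$, put
$$Z=\overline{P(L^d)}.$$
This set is irreducible, contains $0$, and is stable under all automorphisms of $L$.

\medskip

{\bf b.} {\it If $P$ is dominant on two subalgebras $L_1,L_2\subseteq L$ with $[L_1,L_2]=0$, then $L_1+L_2\subseteq Z$.}

\begin{proof}
We have $P(x)+P(y)=P(x+y)\in Z$ for $x\in L_1^d$ and $y\in L_2^d$, and the pairs $(P(x),P(y))$ are dense in $L_1\times L_2$.
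\end{proof}

\subsection{Chevalley algebras}

Let $\R$ be a root system with base $\Pi$. The {\it Chevalley algebra} $L=L(\R,K)$ is obtained by tensoring with $K$ the $\mathbb Z$-span of a Chevalley basis $\{h_\alpha\}_{\alpha\in\Pi}\cup\{e_\beta\}_{\beta\in\R}$ of the complex semisimple Lie algebra of type $\R$. For instance, $L(\mathsf A_{n-1},K)=\Fsl(n,K)$. Let $H$ be the span of the $h_\alpha$. It contains $h_\gamma=[e_\gamma,e_{-\gamma}]$ for every root $\gamma$. Each root $\beta$ defines a linear form on $H$, and
$$
[h,e_\beta]=\beta(h)e_\beta,\qquad
\beta(h_\gamma)=\frac{2(\beta,\gamma)}{(\gamma,\gamma)},\qquad
[e_\beta,e_\gamma]=0\ \text{ if }\ \beta+\gamma\notin\R\cup\{0\}.
$$
For $\beta\in\R$ and $t\in K$ there is an automorphism $x_\beta(t)=1+t\operatorname{ad}e_\beta+t^2(\cdots)$ of $L$ which depends polynomially on $t$ \cite[4.4]{Ca}.

We shall work under the following assumption, in which $\mathsf C_1=\mathsf A_1$ and $\mathsf C_2=\mathsf B_2$:
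\begin{equation}\label{hyp}
\text{if $\ch K=2$, then $\R$ has no component of type $\mathsf C_r$, $r\ge1$.}
\end{equation}

{\bf c.} {\it Assume \eqref{hyp}. A closed subset of $L$ which contains $H$ and is stable under automorphisms is equal to $L$.}

\begin{proof}
No root $\beta$ vanishes on $H$. If $\ch K\ne2$, this follows from $\beta(h_\beta)=2$. If $\ch K=2$, include $\beta$ in a base. Every vertex $\beta$ of a Dynkin diagram, except the long simple root of a component $\mathsf C_r$, has a neighbour $\gamma$ with $\beta(h_\gamma)=-1$ or $-3$.

So we can choose $h_0\in H$ with $\beta(h_0)\ne0$ for all $\beta$. Order the roots in any way and consider the map
$$H\times K^{\R}\to L,\qquad (h,(t_\beta))\mapsto\Bigl(\prod_\beta x_\beta(t_\beta)\Bigr)h.$$
Its image lies in the given subset. Its differential at $(h_0,0)$ sends $(h,(t_\beta))$ to $h-\sum t_\beta\beta(h_0)e_\beta$ and is surjective. By {\bf a}, the image is dense.
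\end{proof}

\subsection{The highest root}

Let $\R$ be irreducible, with highest root $\theta$. Recall that $\theta$ is long, that $(\theta,\alpha)\ge0$ for all $\alpha\in\Pi$, and that every simple root occurs in $\theta$ with a positive coefficient \cite[10.4]{Hu}. The next fact is visible on the extended Dynkin diagrams. We recall the classical argument.

\medskip

{\bf d.} {\it If $\R$ is not of type $\mathsf A$, then all simple roots but one are orthogonal to $\theta$.}

\begin{proof}
Some simple root is not orthogonal to $\theta$. Suppose there are two, and join them by a path $\alpha_1,\dots,\alpha_k$ ($k\ge2$) in the Dynkin diagram. Let $u_0,u_1,\dots,u_k$ be the unit vectors along $-\theta,\alpha_1,\dots,\alpha_k$. Then $(u_i,u_j)\le0$ for $i\ne j$. For the $k+1$ pairs of cyclic neighbours we have $(u_i,u_j)\le-\frac12$, because $4(u_i,u_j)^2$ is a positive integer. Hence
$$|u_0+\dots+u_k|^2\le(k+1)-(k+1)=0,$$
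and equality holds throughout. So $\alpha_1,\dots,\alpha_k$ form a diagram of type $\mathsf A_k$, and $\theta$ lies in their span. Therefore they exhaust $\Pi$.
\end{proof}

\section{Dominance of Lie polynomials on Chevalley algebras}\label{sec:dom}

We turn to the answer to Question \ref{q} found in \cite[Theorem 3.2]{BGKP}.

\begin{Theorem}\label{th:main}
Let $L=L(\R,K)$ be a Chevalley algebra satisfying \eqref{hyp}. If a Lie polynomial $P(X_1,\dots,X_d)$ is not an identity of $\Fsl(2,K)$, then $P\colon L^d\to L$ is dominant.
\end{Theorem}

The key to the proof is the following lemma, which holds for every Lie polynomial $P$.

\begin{lemma}\label{lem:rank}
Let $n\ge2$. The largest rank of a matrix in $\overline{P(\Fsl(n,K)^d)}$ is not equal to $n-1$.
\end{lemma}

\begin{proof}
Suppose that it is. Let $S$ be the ring of polynomials on the vector space $\Fsl(n,K)^d$, and regard $P$ as an $n\times n$ matrix over $S$. Looking at minors, we see that this matrix has rank $n-1$ over the field of fractions of $S$. Since $S$ is factorial, its kernel is spanned by a vector $v\in S^n$ whose entries have no common factor, and such a vector is unique up to a factor in $K^*$.

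The group $\GL_n(K)$ acts linearly on $S^n$ by
$$(g\cdot u)(x)=g\,u(g^{-1}xg),$$
where all components of $x\in\Fsl(n,K)^d$ are conjugated simultaneously. Since $P(x)g=gP(g^{-1}xg)$, the vector $g\cdot v$ lies in the kernel of $P$. Its entries have no common factor, because it is obtained from $v$ by an invertible linear substitution and multiplication by an invertible constant matrix. Hence $g\cdot v=\chi(g)v$ with $\chi(g)\in K^*$. The function $\chi$ is a character of the algebraic group $\GL_n$, so $\chi=\det^k$ for some $k\in\mathbb Z$. But a scalar matrix $t$ acts on $S^n$ as multiplication by $t$. Thus $t^{nk}=t$ for all $t\in K^*$, that is, $nk=1$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let first $\ch K\ne2$. We prove that $Z=\overline{P(L^d)}$ equals $L$ by induction on the rank $r$ of $\R$. If $\R$ is reducible, then $L$ is a direct sum of two Chevalley algebras of smaller rank, and {\bf b} applies. So let $\R$ be irreducible.

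\medskip

{\it Case $\R=\mathsf A_1$.} Suppose $Z\ne L$, so that $\dim Z\le2$. By hypothesis $Z$ contains a nonzero matrix. This matrix is not scalar, so its conjugacy class has dimension $2$ and is dense in $Z$. Hence $\det$ is constant on $Z$, and it vanishes there because $0\in Z$. The largest rank in $Z$ is thus $1$, contrary to Lemma \ref{lem:rank}.

\medskip

{\it Case $\R=\mathsf A_{n-1}$, $n\ge3$.} By induction, $Z$ contains the subalgebra $\Fsl(n-1,K)$ in the upper left corner. Hence it contains
$$
\begin{pmatrix}1&-c\\0&1\end{pmatrix}
\begin{pmatrix}y&0\\0&0\end{pmatrix}
\begin{pmatrix}1&c\\0&1\end{pmatrix}
=\begin{pmatrix}y&yc\\0&0\end{pmatrix}
$$
for all $y\in\Fsl(n-1,K)$ and all columns $c\in K^{n-1}$. As $n-1\ge2$, the invertible $y$ are dense in $\Fsl(n-1,K)$, and for them the column $yc$ is arbitrary. So $Z$ contains every matrix of $L$ with zero last row. Conjugating, we see that it contains the whole hypersurface $\{x\in L\mid\det x=0\}$. Being irreducible, $Z$ is either this hypersurface or $L$. The largest rank on the hypersurface is $n-1$, so $Z=L$ by Lemma \ref{lem:rank}.

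\medskip

{\it Case $\R\ne\mathsf A_r$.} Let $L_1\cong\Fsl(2,K)$ be the span of $e_\theta,h_\theta,e_{-\theta}$. By {\bf d}, the set $\Pi'$ of simple roots orthogonal to $\theta$ has $r-1\ge1$ elements. Put $\R'=\R\cap\mathbb Z\Pi'$, and let $L_2\cong L(\R',K)$ be the span of the $h_\alpha$ with $\alpha\in\Pi'$ and the $e_\beta$ with $\beta\in\R'$. Every $\beta\in\R'$ is orthogonal to $\theta$, so the vectors $\beta\pm\theta$ are longer than $\theta$ and are not roots. It follows that $[L_1,L_2]=0$. By induction and {\bf b}, we have $L_1+L_2\subseteq Z$. The form $\theta$ vanishes on the hyperplane $H\cap L_2$ of $H$, whereas $\theta(h_\theta)=2\ne0$. Hence $H\subseteq L_1+L_2$, and $Z=L$ by {\bf c}.

\medskip

Let now $\ch K=2$. All commutators in $\Fsl(2,K)$ are then scalar, so Lie monomials of degree at least $3$ vanish on it. Therefore the lowest nonzero homogeneous component $Q$ of $P$ has degree $1$ or $2$. By {\bf a}, it suffices to show that $Q$ is dominant on $L$. If $\deg Q=1$, then $Q$ is surjective. Otherwise $Q=\sum_{i<j}a_{ij}[X_i,X_j]$ with some $a_{ij}\ne0$. Setting the variables other than $X_i,X_j$ equal to zero, we see that every commutator is a value of $Q$. The difference of two simple roots is never a root, so
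$$
\Bigl[\sum_{\alpha\in\Pi}t_\alpha e_\alpha,\ \sum_{\alpha\in\Pi}e_{-\alpha}\Bigr]=\sum_{\alpha\in\Pi}t_\alpha h_\alpha\qquad(t_\alpha\in K).
$$
Thus $H\subseteq Q(L^d)$, and $Q$ is dominant by {\bf c}.
\end{proof}

The statement of \cite{BGKP} on classical semisimple Lie algebras follows at once.

\begin{cor}
Under the assumptions of Theorem \ref{th:main}, $P$ is dominant on the quotient of $L$ by its centre.
\end{cor}

\begin{proof}
The quotient map is surjective and commutes with $P$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\begin{remark}
Lemma \ref{lem:rank} does the work of Amitsur's theorem in \cite{KBKP}, and its proof also gives that theorem. Indeed, let an associative polynomial in generic $n\times n$ matrices have a kernel of dimension $m$. Apply the same argument to the Pl\"ucker vector of the kernel in $\bigwedge^mS^n$, where $S$ is now the ring of polynomials on $M_n(K)^d$. A scalar matrix $t$ acts by $t^m$, so $n$ divides $m$. Hence the polynomial either vanishes or has nonzero determinant. A more general divisibility of ranks is known as the regularity lemma; see \cite{IQS} and \cite{DM}.
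\end{remark}

\begin{remark}
There is a reason to treat characteristic $2$ directly. In small characteristic, the subalgebra generated by the root vectors of a subsystem of maximal rank need not contain $H$. For example, the only proper subsystems of rank $4$ in $\mathsf D_4$ are of type $4\mathsf A_1$, such as the one with positive roots $\epsilon_1\pm\epsilon_2$, $\epsilon_3\pm\epsilon_4$. The sum of these four roots is twice a root, so the four elements $h_\beta$ are linearly dependent when $\ch K=2$. A reduction to type $\mathsf A$ therefore needs additional care. In the step through the highest root, the only condition to be checked is $\theta(h_\theta)=2\ne0$.
\end{remark}

\begin{remark}
It is asked in \cite[Question 3.1]{BGKP} whether $P$ is dominant on a semisimple Lie algebra as soon as it is not an identity of that algebra. Our induction starts from $\Fsl(2,K)$ and does not answer this question.
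\end{remark}

\end{document}
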